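# C\*-algebras with the ball fixed point property are AW\*-algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Banach space $X$ has the *ball fixed point property* (BFPP) if every nonexpansive map of its closed unit ball $B_X$ into itself has a fixed point. The property passes to 1-complemented subspaces [1, Lemma 5.1]. We call a compact Hausdorff space *Stonean* if it is extremally disconnected.

**Previous results.** For real scalars, Avilés, Japón, Lennard, Martínez-Cervantes and Stawski [1] proved
$$K\text{ is Stonean}\ \Longrightarrow\ C(K)\text{ has the BFPP}\ \Longrightarrow\ K\text{ is an }F\text{-space}.$$
Barroso [2] proved that the first implication is an equivalence. DiPaulo [3] proved that $C_0(L)$ fails the BFPP whenever $L$ is not compact, and deduced that nonunital commutative C\*-algebras fail it.

**New results.** Our main theorem removes commutativity. An *AW\*-algebra* is a C\*-algebra $A$ in which the right annihilator of every subset has the form $eA$ with $e$ a projection. The commutative ones are the algebras $C(K)$ with $K$ Stonean.

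**Theorem A.** *Every C\*-algebra with the BFPP is an AW\*-algebra.*

In particular, the BFPP fails for all nonunital C\*-algebras and all infinite-dimensional separable ones. For exact C\*-algebras, which include all nuclear and all type I algebras, we obtain a complete classification.

**Theorem B.** *An exact C\*-algebra has the BFPP if and only if it is a finite direct sum $\bigoplus_i C(K_i,M_{n_i})$ with every $K_i$ Stonean. If any C\*-algebra not of this form has the BFPP, then so does $B(\ell_2)$.*

We do not decide whether $B(\ell_2)$ has the BFPP.

We also extend the real classification. Write $\operatorname{med}$ for the pointwise median of three functions.

**Theorem C.** *Let $X$ be a closed subspace of real $\ell_\infty(\Gamma)$ such that $\operatorname{med}(0,x,y)\in X$ for all $x,y\in X$. Then $X$ has the BFPP if and only if it is isometric to $C(K)$ with $K$ Stonean. In contrast, there is a real $L_1$-predual with the BFPP whose unit ball has no extreme points.*

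The first assertion covers all AM-spaces and all of Grothendieck's $G$-spaces, so it contains the classifications in [2] and [3]. The second shows that the classification does not extend to all $L_1$-preduals.

All proofs are in ZFC. Lemma 1 is a noncommutative version of [1, Theorem 3.2], and Lemma 2 adapts the transfinite constructions of [2, 3]. These constructions give only approximate separation, which in a commutative algebra becomes exact after truncation. Truncation does not do this in the noncommutative case, and Sections 3–5 supply a replacement.

## 2. Consequences of the fixed point property

In Sections 2–5, $A$ is a C\*-algebra with the BFPP. We regard $A^{**}$ as a von Neumann algebra on a Hilbert space.

**Lemma 1.** *For each $a\in A$ there is $v\in B_A$ with $v|a|=a$. If $h,k\in A_+$ and $hk=0$, there is a positive contraction $f\in A$ with $fk=k$ and $fh=0$.*

*Proof.* Assume $\|a\|\le1$, and let $a=u|a|$ be the polar decomposition in $A^{**}$. Put $S=(1-|a^*|)^{1/2}$, $R=(1-|a|)^{1/2}$ and
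$$Tx=SxR+a=\begin{pmatrix}S&|a^*|^{1/2}\end{pmatrix}\begin{pmatrix}x&0\\0&u\end{pmatrix}\begin{pmatrix}R\\|a|^{1/2}\end{pmatrix}.$$
This is a nonexpansive self-map of $B_A$. Let $v$ be a fixed point. Since $SuR+a=u$, we have $(v-u)|a|=S^n(v-u)R^n|a|\to0$. Thus $v|a|=a$.

For $a=k-h$ this gives $vk=k$ and $vh=-h$. As $v$ is a contraction, $v^*$ satisfies the same identities. Take $f=(\operatorname{Re}v)_+$. ∎

A *chain* is a family $(e_\alpha)_{\alpha<\lambda}$ of positive contractions in $A$, where $\lambda$ is a limit ordinal and $e_\beta e_\alpha=e_\alpha$ for $\alpha<\beta$. It increases to a projection $p\in A^{**}$, its *support*. For $w\in A^{**}$ we have $\|wp\|=\sup_\alpha\|we_\alpha\|$.

**Lemma 2.**

(a) *Let $(e_\alpha)$ be a chain with support $p$. If $t\in A^{**}$, $\|tp\|=1$ and $te_\alpha\in A$ for all $\alpha$, then $\|(t-x)p\|<1$ for some $x\in B_A$.*

(b) *If $A$ is unital and two chains have orthogonal supports $p,q$, then $\|(1-x)p\|+\|xq\|<1$ for some $x\in B_A$.*

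*Proof.* We begin with a construction. Suppose we are given a chain with support $p$, an element $t\in A^{**}$, and a 1-Lipschitz function $c:B_A\to[0,1]$ with $c(x)\le\|(x-t)p\|$. For $0\le s<c(x)$ put
$$\alpha(x,s)=\min\{\alpha:\|(x-t)e_\alpha\|>s\},\qquad k_x(s)=p-e_{\alpha(x,s)+1}.$$
Put $k_x(s)=0$ for $s\ge c(x)$. The function $k_x$ is decreasing and lies between $0$ and $p$. So any two of its Riemann sums of mesh at most $\eta$ differ by at most $2\eta$, and $H(x)=\int_0^1k_x(s)\,ds$ exists in norm. It has three properties.

1. $0\le H(x)\le p$ and $c(x)p-H(x)\in c(x)\,\overline{\operatorname{conv}}\{e_\alpha\}$.
2. $H$ is nonexpansive. Indeed, if $\|x-y\|=\delta$, then $k_x(s+\delta)\le k_y(s)$ for all $s\ge0$. Hence $H(x)\le H(y)+\delta p$, and symmetrically.
3. If $\alpha$ is least with $(x-t)e_\alpha\ne0$, then $H(x)e_\alpha=0$, because every $\alpha(x,s)$ is at least $\alpha$.

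If (a) fails, take $c=1$. Then $Tx=t(p-H(x))$ is a nonexpansive self-map of $B_A$. For $\alpha$ as in property 3, $(Tx)e_\alpha=te_\alpha\ne xe_\alpha$. So $T$ has no fixed point, a contradiction.

If (b) fails, put $c(x)=\min\{1,\|(1-x)p\|\}$, so that $1-c(x)\le\|xq\|$. Construct $H$ from the first chain, $t=1$ and $c$. Construct $H'$ from the second chain, $t=0$ and $1-c$. Define
$$Tx=(p-H(x))+H'(x)+(1-c(x))(1-p-q).$$
By property 1, $Tx-(1-c(x))1\in A$. The three summands lie in orthogonal corners of $A^{**}$, so $T$ is a nonexpansive self-map of $B_A$. By property 3, a fixed point satisfies $(1-x)p=0$ and $xq=0$. This contradicts the failure of (b). ∎

## 3. Units and annihilators

A *local unit* for a subset $S$ of a C\*-algebra $J$ is a positive contraction $e\in J$ with $ea=a$ for all $a\in S$.

**Lemma 3.** *A C\*-subalgebra $J\subseteq A$ has a unit (possibly $0$) if:*

(i) *every element of $J_+$ has a local unit in $J$;*

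(ii) *for every chain in $J$, with support $q$, there are $y\in J_+$ and $\varepsilon>0$ with $qyq\ge\varepsilon q$.*

*Proof.* Otherwise, let $\lambda$ be the least cardinality of a subset of $J$ without a local unit. Applying (i) to weighted sums $\sum_n\varepsilon_na_na_n^*$ shows that $\lambda$ is uncountable.

For $S\subseteq J$ with $|S|\le\lambda$, let $p_S\in A^{**}$ be the supremum of the range projections of its elements, and put
$$\theta(S)=\inf_{y\in J}\|(1-y)p_S\|.$$
Enumerate $S=\{a_\alpha:\alpha<\lambda\}$ and choose recursively a local unit $f_\alpha$ for $\{a_\beta,f_\beta:\beta<\alpha\}$. This gives a chain with support $q\ge p_S$. Take $y$ as in (ii), scaled so that $y\le1$. Then $\|(1-y)q\|^2\le\|q(1-y)q\|<1$, so $\theta(S)<1$.

The function $\theta(S)$ increases with $S$. Its supremum $\theta$ is therefore attained on a countable union, and $\theta<1$. For $y,y'\in J$,
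$$\|(1-y')(1-y)p_S\|\le\|(1-y')p_{(1-y)S}\|\,\|(1-y)p_S\|.$$
Hence $\theta\le\theta^2$, and $\theta=0$.

Given $S$, choose $y_n\in J$ with $\|(1-y_n)p_S\|\to0$, and a local unit $e$ for $\{y_n\}$. Then $(1-e)p_S=(1-e)(1-y_n)p_S\to0$. Thus every $S$ of size $\lambda$ has a local unit, a contradiction. ∎

A unital C\*-algebra is *Rickart* if the right annihilator of each single element is generated by a projection.

**Proposition 4.** *$A$ is unital and Rickart.*

*Proof.* For $J=A$, Lemma 1 gives (i). Lemma 2(a) gives $x$ with $\|(1-x)q\|<1$, and $y=x^*x$ satisfies (ii). So $A$ is unital.

Fix $h\in A_+$ and let $J=\{a:ah=ha=0\}$. It suffices to show that $J$ has a unit $j$, for then $jA$ is the right annihilator of any $a$ with $a^*a=h$. Lemma 1 again gives (i).

Let $q$ be the support of a chain in $J$. By functional calculus, the range projection $p$ of $h$ is the support of a countable chain, and $pq=0$. Lemma 2(b) gives $x$ and a real $\tau$ with $\|xp\|<\tau<1-\|(1-x)q\|$. Thus $m=\operatorname{Re}x-\tau$ satisfies
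$$pmp\le0,\qquad qmq\ge\varepsilon q\quad\text{for some }\varepsilon>0.$$

Put $a=m_-^{1/2}h$ and $b=m_+^{1/2}h$. Then $b^*b\le a^*a$, so we can put $c=(a^*a-b^*b)^{1/2}$. By Lemma 1 there are contractions $v$ and $f\ge0$ with
$$v|a|=a,\qquad fm_+=m_+,\qquad fm_-=0.$$
The closed range of $|a|$ contains the range of $c$, and $v$ maps it isometrically onto the closed range of $a$. Hence $v^*a=|a|$, $v^*vc=c$ and $fvc=0$. Also $fb=b$. It follows that $|vc+b|=|a|$.

Choose a contraction $v'$ with $v'|a|=vc+b$. The contraction $z=fv'v^*$ satisfies $za=b$. Therefore $y=m_+^{1/2}-zm_-^{1/2}$ satisfies $yh=0$, and $y^*y\in J$. For a unit vector $\xi=q\xi$,
$$\|y\xi\|\ge\|m_+^{1/2}\xi\|-\|m_-^{1/2}\xi\|\ge\frac{\varepsilon}{2\|m\|^{1/2}}.$$
So $y^*y$ satisfies (ii). ∎

## 4. Complete families of projections

We use the following standard facts about Rickart C\*-algebras [5]. Their corners are Rickart. Their projections form a countably complete lattice and have dense linear span. Each element $a$ has left and right support projections $L(a),R(a)$ in the algebra, characterized by
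$$ba=0\iff bL(a)=0,\qquad ab=0\iff R(a)b=0.$$
From now on, suprema of projections are taken in the projection lattice of $A$. If $s=\bigvee e_i$ exists and $ae_i=0$ for all $i$, then $as=0$. We use this without comment.

We also use the theorem of Ara and Goldstein [4]: *matrix algebras over a Rickart C\*-algebra are Rickart, and every Rickart C\*-algebra has polar decomposition.* Write $\sim$ and $\precsim$ for Murray–von Neumann equivalence and subequivalence. Polar decomposition gives $L(a)\sim R(a)$, and hence
$$(e\vee f)-f\sim e-(e\wedge f).\tag{1}$$
In particular, a countable supremum $\bigvee h_n$ is the supremum of orthogonal projections $g_n\precsim h_n$.

In Sections 4 and 5, a *family* $\mathcal D=(d_i)$ means an indexed family of mutually orthogonal projections, with zeros allowed. A *row* on $\mathcal D$ is a system $t=(t_i)$ with $t_i\in Ad_i$ and
$$\|t\|:=\sup_{F\text{ finite}}\Big\|\sum_{i\in F}t_i\Big\|<\infty.$$
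Rows can be multiplied on the left by elements of $A$. An element $z\in A$ defines the row $(zd_i)$, whose norm we denote by $\|z\|_{\mathcal D}$. Expressions such as $t-z$ denote rows. We say that $z$ *represents* $t$ if $zd_i=t_i$ for all $i$.

Call $\mathcal D$ *complete* if $s=\bigvee d_i$ exists and every row $t$ on $\mathcal D$ is represented by an element of norm at most $\|t\|$. The representative can then be chosen in $As$, where it is unique. Consequently
$$\|ws\|=\|w\|_{\mathcal D}\qquad(w\in A).\tag{2}$$

**Lemma 5.**

(a) *Countable families are complete.*

(b) *Suppose $\mathcal D$ is partitioned into complete families $\mathcal D_j$ with suprema $s_j$. Then $\mathcal D$ is complete if and only if $(s_j)$ is complete.*

*Proof.* (a) Let $\|t\|\le1$, $h=\sum2^{-n}d_n$ and $b=\sum2^{-n}t_n$. Then $b^*b\le h^2$. The matrix
$$\begin{pmatrix}b&0\\(h^2-b^*b)^{1/2}&0\end{pmatrix}$$
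has modulus $\operatorname{diag}(h,0)$. Its polar decomposition in $M_2(A)$ gives a contraction $z\in A$ with $zh=b$. Thus $zd_n=t_n$.

(b) The two families have the same upper bounds. We first show that
$$\|w(s_{j_1}+\dots+s_{j_n})\|=\|w\|_{\mathcal D_{j_1}\cup\dots\cup\mathcal D_{j_n}}.\tag{3}$$
Suppose $w(f_1+\dots+f_n)w^*\le c^2$ for all finite sums $f_k$ from $\mathcal D_{j_k}$. Put $b=c^2-w(f_2+\dots+f_n)w^*$. Applying (2) to $(b+\varepsilon)^{-1/2}w$ gives $ws_{j_1}w^*\le b+\varepsilon$ for every $\varepsilon>0$. So $f_1$ may be replaced by $s_{j_1}$. Repeating this for the other indices proves (3).

Suppose $(s_j)$ is complete and $t$ is a row on $\mathcal D$. Let $z_j\in As_j$ represent $t$ on $\mathcal D_j$. By (3), $(z_j)$ is a row of norm at most $\|t\|$, and its representative represents $t$.

Conversely, a row $(t_j)$ on $(s_j)$ induces the row $(t_jd)_{j,\,d\in\mathcal D_j}$, whose norm is no larger. Any representative of the latter represents $(t_j)$. ∎

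## 5. Proof of Theorem A

A Rickart C\*-algebra in which every orthogonal family of projections has a supremum is an AW\*-algebra [5, §4]. It therefore suffices to prove that every family is complete. We use induction on cardinality, starting from Lemma 5(a).

**Induction hypothesis.** *The cardinal $\kappa$ is uncountable, and all families of size less than $\kappa$ are complete.*

This hypothesis and the BFPP both pass to corners $rAr$. Call a family *small* if its size is at most $\kappa$. We must prove that small families are complete.

### 5.1. Rows and chains

Index a small family as $\mathcal D=(d_\alpha)_{\alpha<\kappa}$. Its *associated chain* is $e_\alpha=\bigvee_{\beta<\alpha}d_\beta$. This chain starts at $0$ and is *continuous*, meaning that $e_\alpha=\bigvee_{\beta<\alpha}e_\beta$ at limit ordinals. Every continuous chain of projections starting at $0$ is associated with its family of successive differences. For $a\in A$, the chain $(L(ae_\alpha))$ is again continuous.

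By (2), $\sup_\alpha\|we_\alpha\|=\|w\|_{\mathcal D}$. Applying this to $w=(\|m\|-m)^{1/2}$, for $m=m^*$, gives
$$fmf\ge\varepsilon f\text{ for all finite sums }f\text{ from }\mathcal D\quad\Longrightarrow\quad e_\alpha me_\alpha\ge\varepsilon e_\alpha\text{ for all }\alpha.\tag{4}$$

Call a bounded system $x_\alpha\in Ae_\alpha$ *coherent* if $x_\alpha e_\beta=x_\beta$ for $\beta<\alpha$. It defines the row $(x_{\alpha+1}d_\alpha)$, and any representative $z$ of this row satisfies $ze_\alpha=x_\alpha$. Conversely, by the induction hypothesis, every row $t$ comes from a coherent system with $\sup_\alpha\|x_\alpha\|=\|t\|$.

**Lemma 6.** *If $t$ is a nonzero row on a small family, there is $z\in A$ with $\|z\|\le\|t\|$ and $\|t-z\|<\|t\|$.*

*Proof.* Normalize $\|t\|=1$. A weak\* cluster point $x\in A^{**}$ of the corresponding coherent system satisfies $xe_\alpha=x_\alpha$ for all $\alpha$. Apply Lemma 2(a) to $x$. ∎

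**Lemma 7.** *If every row on every small family is represented, with no assumption on the norm of the representative, then every small family is complete.*

*Proof.* Fix a small family $\mathcal D$ with associated chain $(e_\alpha)$. Write $k\ge\mathcal D$ if the projection $k$ dominates all its members.

*Step 1: if $m=m^*$ and $e_\alpha me_\alpha=0$ for all $\alpha$, then $kmk=0$ for some $k\ge\mathcal D$.*

Since countable infima exist, some $k\ge\mathcal D$ minimizes $\|kmk\|$. Put
$$n=kmk,\qquad a=|n|^{1/2},\qquad b=n_+^{1/2}-n_-^{1/2}.$$
Then $n=b^*a$ and $\|a\|\|b\|=\|n\|$. The chains $(L(ae_\alpha))$ and $(L(be_\alpha))$ are orthogonal to each other. Consider the row that is the identity on the differences of the first chain and zero on those of the second. A representative $z$ satisfies $(1-z)ae_\alpha=0=zbe_\alpha$.

Let $k_1=1-R(1-z)$ and $k_2=1-R(z)$. A vector $\xi=k_1\xi$ satisfies $\xi=z(1-k_2)\xi$, so $\|\xi\|\le\|z\|\,\|(1-k_2)\xi\|$. Hence $\gamma:=\|k_2k_1\|<1$. Put
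$$k'=k\wedge\big(1-R((1-z)a)\big)\wedge\big(1-R(zb)\big).$$
Then $k'\ge\mathcal D$, $ak'=k_1ak'$ and $bk'=k_2bk'$. Therefore
$$\|k'mk'\|=\|k'b^*k_2k_1ak'\|\le\gamma\|n\|.$$
Minimality forces $n=0$.

*Step 2: if $\|w\|_{\mathcal D}<\rho$, then $\|wk\|\le\rho$ for some $k\ge\mathcal D$.*

Put $m=\rho^2-w^*w$. There is $\varepsilon>0$ with $e_\alpha me_\alpha\ge\varepsilon e_\alpha$ for all $\alpha$. By a transfinite Cholesky factorization, we construct a coherent system $(c_\alpha)$ such that $c_\alpha$ is invertible in $e_\alpha Ae_\alpha$ and
$$c_\alpha^*c_\alpha=e_\alpha me_\alpha.$$

Start with $c_0=0$. At a successor stage put
$$u=(c_\alpha^*)^{-1}e_\alpha md_\alpha,\qquad c_{\alpha+1}=c_\alpha+u+(d_\alpha md_\alpha-u^*u)^{1/2}.$$
The Schur complement under the square root is positive and invertible in $d_\alpha Ad_\alpha$. So $c_{\alpha+1}$ is triangular with invertible diagonal, and it has the required properties.

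At a limit $\alpha<\kappa$, the induction hypothesis gives $c_\alpha\in Ae_\alpha$ with $c_\alpha e_\beta=c_\beta$ for all $\beta<\alpha$. Then $c_\alpha^*c_\alpha=e_\alpha me_\alpha$ and $L(c_\alpha)=\bigvee_{\beta<\alpha}L(c_\beta)=e_\alpha$. Hence $c_\alpha$ is invertible in the corner.

By the hypothesis of the lemma, some $z$ satisfies $ze_\alpha=c_\alpha$ for all $\alpha$. Step 1, applied to $m-z^*z$, gives $k\ge\mathcal D$ with $kmk=kz^*zk\ge0$. Thus $\|wk\|\le\rho$.

*Step 3: completeness.*

We apply Lemma 3 to $J=\{a:ad=da=0\text{ for all }d\in\mathcal D\}$. Support projections give (i). Let $p$ be the support of $(e_\alpha)$, and $q$ the support of a chain in $J$. By Lemma 2(b) and Step 2, there are $x\in A$ and $k\ge\mathcal D$ with
$$\|(1-x)q\|+\|xk\|<1.$$
Then $y=x(1-k)$ satisfies $\|(1-y)q\|<1$ and $y^*y\in J$. This gives (ii).

So $J$ has a unit $j$, and $s=1-j$ is the supremum of $\mathcal D$. If $z$ represents a row $t$, so does $zs$, and Step 2 gives $\|zs\|\le\|t\|$. ∎

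### 5.2. Good projections

Call a projection $r$ *good* if every small family in $rAr$ is complete in the algebra $rAr$. Otherwise call it *bad*. A projection subequivalent to a good one is good. Our goal is to show that $1$ is good.

**Lemma 8.** *A small family $\mathcal D$ lying under a good projection $r$ is complete in $A$.*

*Proof.* Its supremum $s$ in $rAr$ is also its supremum in $A$. Let $t$ be a row on $\mathcal D$ with entries in $A$. Consider the countable suprema $g$ of projections subequivalent to $r$. This class is closed under countable suprema, so some such $g$ minimizes $\|(1-g)t\|$.

Suppose the minimum is positive. Lemma 6 gives $z$, which we may take in $Ar$, with $\|(1-g)t-z\|<\|(1-g)t\|$. Then $L(z)\precsim r$, and $g\vee L(z)$ contradicts minimality. Hence $gt=t$.

Write $g=\bigvee g_n$ with orthogonal $g_n\precsim r$. A partial isometry moves the row $g_nt$ into $rAr$, so $g_nt$ is represented by some $z_n\in g_nAs$. For a finite sum $w$ of the $z_n$, formula (2) in $rAr$, applied to $|w|$, gives $\|w\|=\|w\|_{\mathcal D}\le\|t\|$.

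Thus $(z_n^*)$ is a row on $(g_n)$. By Lemma 5(a), there is $z\in gA$ with $\|z\|\le\|t\|$ and $g_nz=z_n$ for all $n$. This $z$ represents $t$. ∎

**Lemma 9.** *There is no infinite orthogonal sequence of bad projections.*

*Proof.* Let $r$ be bad and $0\le\theta<1$. We claim that in $rAr$ there is a norm-one row on a small family whose distance from every contraction of $rAr$ exceeds $\theta$. Otherwise, successive approximation and a geometric series would represent every row on a small family in $rAr$. Lemma 7, applied in $rAr$, would then make $r$ good.

Given orthogonal bad projections $r_n$, choose such rows $t^{(n)}$ with $\theta=1-1/n$. Together they form a norm-one row $t$ on a small family. Lemma 6 gives a contraction $z$ with $\|t-z\|<1$. But for every $n$,
$$\|t-z\|\ge\|t^{(n)}-r_nzr_n\|>1-1/n,$$
a contradiction. ∎

**Lemma 10.** *Let $g$ be good. A small family $\mathcal D=(d_i)$ lies under some good projection in each of the following cases:*

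(a) *there are $z\in gA$ and $\varepsilon>0$ with $fz^*zf\ge\varepsilon f$ for all finite sums $f$ from $\mathcal D$;*

(b) *there is a family $(d_i')$ under $g$ with $d_i\sim d_i'$ for all $i$.*

*Proof.* (a) By (4), the elements
$$y_\alpha=(e_\alpha z^*ze_\alpha)^{-1}e_\alpha z^*$$
are defined, with inverses taken in the corners, and have norm at most $\varepsilon^{-1/2}$. They satisfy $y_\alpha ze_\beta=e_\beta$ for $\beta\le\alpha$. So they form a coherent system on the chain $(L(ze_\alpha))$, which lies under $g$. Lemma 8 gives $y\in Ag$ with $yze_\alpha=e_\alpha$ for all $\alpha$. Then $L(y)$ dominates $\mathcal D$, and $L(y)\precsim g$.

(b) We may assume that some $d_i$ is nonzero. Partial isometries from $d_i$ to $d_i'$ form a norm-one row $u$. Lemma 6 gives $z$, which we may take in $gA$, with $\|u-z\|<1$. This $z$ satisfies (a). ∎

### 5.3. Reduction to one corner

Suppose that $1$ is bad. If every bad projection were the sum of two orthogonal bad projections, repeated splitting would contradict Lemma 9. So some bad projection has no such splitting. Passing to its corner, we may assume:

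$$1\text{ is bad, and for every projection }g,\text{ either }g\text{ or }1-g\text{ is good.}\tag{5}$$

**Lemma 11.** *If two small families are orthogonal to each other, one of them lies under a good projection.*

*Proof.* Apply Lemma 6 to the row that equals $d$ on the first family and $-d$ on the second, and take the real part. We obtain a self-adjoint contraction $m$ and $\varepsilon>0$ such that $fmf\ge\varepsilon f$ for finite sums from the first family, and $fmf\le-\varepsilon f$ for finite sums from the second.

Let $g=L(m_+)$. Then $m\le g$ and $-m\le1-g$. By (5), Lemma 10(a) applies either to the first family with $z=g$, or to the second with $z=1-g$. ∎

The next proof imitates the decomposition of a type I algebra into homogeneous parts.

**Lemma 12.** *If $g$ is good and $d_\alpha\precsim g$ for every $\alpha<\kappa$, then the family $(d_\alpha)$ is complete.*

*Proof.* Any $\kappa$ subprojections of $g$ have a supremum, by successive orthogonalization, and hence also an infimum. Choose $g_\alpha^0\le g$ equivalent to $d_\alpha$. Recursively in $i<\kappa$, define
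$$G_\alpha^i=\bigvee_{\beta<\alpha}g_\beta^i,\qquad g_\alpha^{i+1}=g_\alpha^i\wedge G_\alpha^i,\qquad g_\alpha^i=\bigwedge_{j<i}g_\alpha^j\quad(i\text{ a limit}).$$
Induction on $\alpha$ gives $G_\alpha^\alpha=0$ and $g_\alpha^{\alpha+1}=0$. Hence $g_\alpha^0=\bigvee_i(g_\alpha^i-g_\alpha^{i+1})$. Transporting this decomposition to $d_\alpha$ and using (1), we get an orthogonal decomposition
$$d_\alpha=\bigvee_i d_\alpha^i,\qquad d_\alpha^i\sim G_{\alpha+1}^i-G_\alpha^i.$$

For fixed $i$, Lemmas 10(b) and 8 show that $(d_\alpha^i)_\alpha$ is complete and has a good supremum $D_i$. Representing the row of these equivalences gives a partial isometry $w_i$ with
$$w_i^*w_i=D_i,\qquad w_iw_i^*=G^i:=\bigvee_\alpha g_\alpha^i.$$

The projections $G^i$ decrease. Put $G^\kappa=0$ and
$$\Delta_j=\Big(\bigwedge_{i<j}G^i\Big)-G^j\qquad(1\le j\le\kappa).$$
The $\Delta_j$ are orthogonal, and $G^i=\bigvee_{j>i}\Delta_j$. Therefore the projections $D_{ij}=w_i^*\Delta_jw_i$, for $i<j\le\kappa$, form a small family with $D_{ij}\sim\Delta_j$ and $D_i=\bigvee_{j>i}D_{ij}$.

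For each $j$, partition $\{i:i<j\}$ into pairs and at most one singleton. This splits $(D_{ij})$ into three families: the singletons, the first members of pairs, and the second members of pairs.

The singletons lie under a good projection by Lemma 10(b). The other two families are termwise equivalent. One of them lies under a good projection by Lemma 11, and then so does the other by Lemma 10(b). All three are complete by Lemma 8.

Now apply Lemma 5(b) four times. It shows in turn that $(D_{ij})$, $(D_i)$, $(d_\alpha^i)_{\alpha,i}$ and $(d_\alpha)$ are complete. In the second and fourth applications, the blocks are complete because $D_i$ and $d_\alpha$ are good. ∎

### 5.4. The contradiction

Let $\mathcal N$ be the set of countable suprema of good projections. Fix a row $t$ on a small family $(d_i)$. We show that $t$ is represented.

*First, $gt$ is represented for every $g\in\mathcal N$.* Write $g=\bigvee g_n$ with orthogonal good $g_n$. For a projection $f\le g$, put $k_0=f$ and $k_n=f\wedge(1-g_1-\dots-g_n)$. Then $\bigwedge k_n=0$, so $f$ is the supremum of the orthogonal projections
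$$k_{n-1}-k_n=R(g_nk_{n-1})\precsim g_n.$$
Now $d_i':=R(gt_i)\le d_i$ is subequivalent to $g$. Hence $d_i'=\bigvee_nd_{i,n}'$ with orthogonal $d_{i,n}'\precsim g_n$. By Lemmas 12 and 5, the family $(d_i')$ is complete. Let $s$ be its supremum, and represent the row $(gt_i)$ on it by $z\in As$. Since $s(d_i-d_i')=0$, we have $zd_i=gt_i$, as required.

Next, let
$$N=\{a\in A:ga=a\text{ for some }g\in\mathcal N\}.$$
This is a closed subspace, because $\mathcal N$ is closed under countable suprema. By (5), $N+\mathbb C1$ contains every projection. Therefore $A=N+\mathbb C1$.

For a row $u$ on $(d_i)$ put
$$\nu(u)=\min_{g\in\mathcal N}\|(1-g)u\|.$$
This is a seminorm. It vanishes on the rows defined by elements of $N$, and on all rows $gu$ with $g\in\mathcal N$. The continuous function $\zeta\mapsto\nu(t-\zeta1)$ on $\mathbb C$ is either constant or coercive, so it attains its minimum at some $\zeta$. Choose $g\in\mathcal N$ such that $u=(1-g)(t-\zeta1)$ has norm $\nu(t-\zeta1)$.

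If $u\ne0$, Lemma 6 gives $z=a+\mu1$, with $a\in N$, such that $\|u-z\|<\|u\|$. Then
$$\nu(t-(\zeta+\mu)1)=\nu(u-z)<\|u\|=\nu(t-\zeta1),$$
contrary to the choice of $\zeta$. So $u=0$, and $t=gt+\zeta(1-g)$ is represented.

By Lemma 7, the projection $1$ is good, contradicting (5). This completes the induction and proves Theorem A. ∎

## 6. Proof of Theorem B

Sufficiency uses Kirk's normal structure argument [8].

**Proposition 13.** *If $K$ is Stonean and $E$ is a finite-dimensional normed space, then $C(K,E)$ has the BFPP.*

*Proof.* Let $K_d$ be $K$ with the discrete topology. By Gleason's theorem [7], the natural surjection $\beta K_d\to K$ has a continuous section. This gives a norm-one projection $Q:\ell_\infty(K,E)\to C(K,E)$.

Call a nonempty subset of the unit ball *admissible* if it is an intersection of closed balls of $C(K,E)$. Nested admissible sets have nonempty intersection: use weak\* compactness of the corresponding balls in $\ell_\infty(K,E)$, and then apply $Q$. So a nonexpansive self-map $T$ of the unit ball has a minimal invariant admissible set $D$. By minimality, every closed ball containing $T(D)$ contains $D$.

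Let $n=\dim_{\mathbb R}E$, $\delta=\operatorname{diam}D$ and $\rho=n\delta/(n+1)$. For $k\in K$, the set $D_k=\overline{\{f(k):f\in D\}}$ is compact and convex, with diameter at most $\delta$. The mean of any $n+1$ of its points is within $\rho$ of each of them. By Helly's theorem, some $c(k)\in D_k$ is within $\rho$ of every point of $D_k$. Hence $Qc$ belongs to
$$D'=\{u\in D:\|u-f\|\le\rho\text{ for all }f\in D\}.$$
So $D'$ is admissible. If $u\in D'$, the ball of radius $\rho$ about $Tu$ contains $T(D)$, and hence contains $D$. Thus $D'$ is invariant, and $D'=D$. This gives $\delta\le\rho$, so $D$ is a single fixed point. ∎

A finite sum $\bigoplus C(K_i,M_{n_i})$ is a corner of $C(\bigsqcup K_i,M_n)$, where $n=\max n_i$. It therefore has the BFPP when the $K_i$ are Stonean.

Conversely, let $A$ have the BFPP. It is an AW\*-algebra by Theorem A. We use Kaplansky's structure theory [5, §§15–19]:

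- $A$ is the direct sum of a finite type I algebra, a type II$_1$ algebra and a properly infinite algebra.
- The unit of the first summand is the supremum of orthogonal central projections $z_n$, where $z_nA\cong C(K_n,M_n)$ and $K_n$ is Stonean or empty.
- In the other two summands, the unit can be repeatedly halved into equivalent orthogonal projections.

Consequently, if $A$ is not a finite sum of the stated form, there are orthogonal projections $r_n$ such that $r_nAr_n$ contains a copy of $M_n$.

A bounded sequence $x_n\in M_n$ is then a row on $(r_n)$. By Lemma 5(a), it has a unique representative $x\in A(\bigvee r_n)$, and $xr_n=r_nx=x_n$. This embeds $\prod_nM_n$ as a C\*-subalgebra of $A$. The algebra $\prod_nM_n$ is not exact, and exactness passes to subalgebras [6]. So $A$ is not exact.

Finally, in this case $B(\ell_2)$ is 1-complemented in $A$. Map $b\in B(\ell_2)$ to the sequence of its upper left $n\times n$ corners. By Arveson's extension theorem there are contractive projections $E_n:r_nAr_n\to M_n$. For a free ultrafilter $\mathcal U$, the map $a\mapsto\text{w}^*\text{-}\lim_{\mathcal U}E_n(r_nar_n)$ is a contractive left inverse. Hence $B(\ell_2)$ has the BFPP. ∎

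## 7. Proof of Theorem C

Sufficiency is [1, Corollary 2.4]. For necessity, suppose that $X\ne0$ has the BFPP, and put $B=B_X$. Delete the coordinates that vanish on $X$, and rescale the others so that each evaluation functional has norm one. This preserves both the norm and the median hypothesis. So does changing the signs of coordinates.

**Step 1: $X$ is closed under the truncation $\tau(x)=\operatorname{med}(-1,x,1)$.**

Fix $e\in X$, and change signs so that $e\ge0$. If $x\in X$ and $|x|\le ne$, then $x_+=\operatorname{med}(0,x,ne)\in X$. So the elements dominated by multiples of $e$ form a vector lattice. In particular,
$$D_e=\{x\in B:0\le x\le e\}$$
is a closed convex lattice. Let $(y_\alpha)$ be a well-ordered increasing family in $D_e$, and put
$$v(c)=\sup_\alpha\|(y_\alpha-c)_+\|,\qquad \rho=\inf_{c\in D_e}v(c).$$

Suppose $\rho>0$. Choose $c_k\in D_e$ with $v(c_k)\le\rho+2^{-k}$. Define $b_1=c_1$ and
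$$b_{k+1}=b_k\vee\big(c_{k+1}\wedge(b_k+2^{-k}e/\rho)\big).$$
Wherever $y_\alpha>\rho$ we have $e>\rho$. Induction therefore gives $v(b_k)\le\rho+2^{-k}$. The sequence $(b_k)$ is Cauchy, and its limit $c\in D_e$ has $v(c)=\rho$.

For $x\in B$ and $0\le s<\rho$, let $\alpha(x,s)$ be the least $\alpha$ with $\|(y_\alpha-\operatorname{med}(0,x,e))_+\|>s$. Put
$$Tx=\frac1\rho\int_0^\rho c\vee y_{\alpha(x,s)}\,ds\in D_e.$$
The integrand is increasing and lies between $c$ and $c+\rho$. So the shift estimate in Lemma 2 shows that $T$ is nonexpansive. Let $x$ be a fixed point, and let $\alpha$ be least with $y_\alpha\not\le x$. Every $\alpha(x,s)$ is at least $\alpha$, so $x=Tx\ge y_\alpha$, a contradiction. Thus $\rho=0$, for every $e\ge0$ and every such family.

Now suppose $c_k\in D_e$ and $v(c_k)\le2^{-k}$. Apply the last conclusion to the family $2^k(y_\alpha-c_k)_+$ in $D_{2^ke}$. We get $b\in D_{2^ke}$ with $v(c_k+2^{-k}b)\le2^{-k-1}$. Choose also $c'\in D_e$ with $v(c')\le2^{-k-1}$, and put
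$$c_{k+1}=c_k\vee\big(c'\wedge(c_k+2^{-k}b)\big)\in D_e.$$
Then $v(c_{k+1})\le2^{-k-1}$ and $\|c_{k+1}-c_k\|\le2^{-k}$. Starting from $c_0=0$, we obtain in the limit an upper bound for $(y_\alpha)$ in $D_e$.

By Zorn's lemma, the lattice $D_e$ has a greatest element. It dominates $\operatorname{med}(0,x,e)$ for all $x\in B$. Since every evaluation has norm one, it equals $\tau(e)$.

**Step 2: after changing signs, $1\in X$.**

We build a transfinite sequence in $B$ whose coordinates keep their signs and increase in modulus. Put $u_0=0$ and $u_{\alpha+1}=\tau(2u_\alpha)$. At a limit stage $\lambda$, change signs so that all earlier $u_\alpha$ are nonnegative. Their pointwise supremum is the indicator function of a set $S$.

Some $x\in B$ is bounded below on $S$ by a positive constant. Otherwise, for $x\in B$ and $0\le s<1$, there is a least $\alpha=\alpha(x,s)<\lambda$ with $\sup_S(u_\alpha-x)>s$. As in Step 1, the map $x\mapsto\int_0^1u_{\alpha(x,s)}\,ds$ would be nonexpansive and have no fixed point.

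For large $n$, the element $w=\tau(nx)$ therefore equals $1$ on $S$. If $S=\Gamma$, we are done. Otherwise choose $y\in B$ such that $2w+y$ is nonzero at some point outside $S$, and put $u_\lambda=\tau(2w+y)$. The supports grow strictly at each limit stage, so the process must stop with $S=\Gamma$.

**Step 3: order completeness.**

Now $X$ is a closed sublattice containing $1$, so it is a space $C(K)$ by Kakutani's theorem. Barroso's theorem would finish the proof, but there is a short direct argument.

Well-order a nonempty subset of $B$ as $(a_\alpha)$, and its set of upper bounds in $B$ as $(b_\beta)$. For $x\in B$, with empty suprema equal to zero, put
$$p_x(\alpha)=\sup_{\xi<\alpha}\|(a_\xi-x)_+\|,\qquad q_x(\beta)=\sup_{\xi<\beta}\|(x-b_\xi)_+\|.$$
Define pointwise
$$U_x=\sup_\alpha(a_\alpha-p_x(\alpha)),\qquad V_x=\inf_\beta(b_\beta+q_x(\beta)).$$
Since $U_x\le V_x$, the formula
$$Tx=(x\vee U_x)\wedge V_x=x+(U_x-x)_+-(x-V_x)_+$$
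defines a nonexpansive map from $B$ to $B_{\ell_\infty(\Gamma)}$.

The function $(U_x-x)_+$ is the supremum of the elements $(a_\alpha-x-p_x(\alpha))_+$ of $X$. Their norms are $p_x(\alpha+1)-p_x(\alpha)$, which are summable. So $(U_x-x)_+\in X$, and likewise $(x-V_x)_+\in X$. Thus $T$ maps $B$ into $B$.

At a fixed point, $U_x\le x\le V_x$. All increments of $p_x$ and $q_x$ then vanish, so $p_x=q_x=0$ by transfinite induction. Hence $a_\alpha\le x\le b_\beta$ for all $\alpha,\beta$, and $x$ is the supremum of $(a_\alpha)$. So $C(K)$ is order complete, which means that $K$ is Stonean.

**The $L_1$-predual.** Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. On real $\ell_\infty=C(\beta\mathbb N)$ put
$$\mu=\delta_{\mathcal U}+\sum_{n\ge1}3^{-n}\delta_n,\qquad X=\ker\mu.$$
Each class in $X^*=M(\beta\mathbb N)/\mathbb R\mu$ has a unique representative $m$ with $m(\{\mathcal U\})=0$. This representative has minimal norm, since $\|m+t\mu\|\ge\|m\|+|t|/2$. Such measures form an $L_1$-space, so $X$ is an $L_1$-predual.

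Every $x\in B_X$ has $|\lim_{\mathcal U}x|\le1/2$. So at least two of its coordinates lie in $(-1,1)$. Perturbing these two within $\ker\mu$ shows that $x$ is not an extreme point. In particular, $X$ is not isometric to any $C(K)$.

Let $T:B_X\to B_X$ be nonexpansive. Extend it coordinatewise, by McShane's formula and truncation, to a nonexpansive self-map of $B_{\ell_\infty}$. The extension has a fixed point $z$, since $\ell_\infty$ has the BFPP. By symmetry we may assume $\mu(z)\ge0$.

By continuity, there is $r\in[0,2]$ such that $w=(z-r)\vee(-1)$ belongs to $X$. Then
$$\|Tw-z\|\le\|w-z\|\le r,$$
so $Tw\ge w$. Since $\mu$ is strictly positive and $\mu(Tw-w)=0$, we conclude that $Tw=w$. ∎
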